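\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\dR}{\mathbb{R}}
\newcommand{\dX}{\mathbb{X}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\tls}{{\rm t}_{\textsc{ls}}}
\newcommand{\tmls}{{\rm t}_{\textsc{mls}}}
\newcommand{\trel}{{\rm t}_{\textsc{rel}}}

\title{A direct proof of the regularity of\\ discrete log-Sobolev extremizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Salez and Youssef proved that every extremizer in the log-Sobolev inequality of a finite reversible Markov chain has log-Lipschitz constant at most $14\log d$, where $1/d$ is the smallest non-zero transition probability. Their argument passes through the modified log-Sobolev inequality, Gaussian concentration and a bound on the diameter. We give a short, self-contained proof that needs none of these: it consists in applying the log-Sobolev inequality to the powers of the extremizer itself. The resulting bound is $2\log(6d)$, which is optimal up to an additive constant.
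\end{abstract}

\section{Introduction}

Discrete Markov chains have no chain rule, and the price of doing without one is governed by how much the function at hand can vary in a single step. This note concerns that variation for the functions that saturate the log-Sobolev inequality. Let $T$ be an irreducible transition matrix on a finite set $\dX$ with at least two elements, reversible with respect to a probability measure $\pi$. Write $\EE$ for expectation under $\pi$, and $Tf(x):=\sum_yT(x,y)f(y)$. The carr\'e du champ, the Dirichlet form and the entropy are
\begin{gather*}
\Gamma(f,g)(x):=\frac12\sum_{y\in\dX}T(x,y)\bigl(f(y)-f(x)\bigr)\bigl(g(y)-g(x)\bigr),\\
\cE(f,g):=\EE[\Gamma(f,g)],\qquad \Ent(f):=\EE[f\log f]-\EE[f]\log\EE[f],
\end{gather*}
with the abbreviations $\Gamma f:=\Gamma(f,f)$ and $\cE(f):=\cE(f,f)$. We denote by $\tls$ the optimal constant in the log-Sobolev inequality (LSI) \cite{Gross,DSC},
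\begin{equation}\label{LSI}
\forall f\colon\dX\to(0,\infty),\qquad \Ent(f)\ \le\ \tls\,\cE(\sqrt f),
\end{equation}
and we call $f\colon\dX\to(0,\infty)$ an \emph{extremizer} if it achieves equality. Finally, we set
\[
\Lip(h):=\max_{T(x,y)>0}|h(y)-h(x)|,\qquad d:=\max_{T(x,y)>0}\frac1{T(x,y)}.
\]
The main theorem of Salez and Youssef \cite[Theorem 1]{SY} states that all extremizers satisfy $\Lip(\log f)\le14\log d$. We prove it in the following stronger form.

\begin{theorem}[Regularity of extremizers]\label{th:main}
Every extremizer $f$ satisfies $T\sqrt f\le6\sqrt f$ pointwise. Consequently,
\[
\Lip(\log f)\ \le\ 2\log(6d),
\]
and in particular $\Lip(\log f)\le8\log d$.
\end{theorem}

The Euler--Lagrange equation reduces the problem to a lower bound on $f$. In \cite{SY}, this lower bound is geometric: $\log f$ oscillates by at most $\Lip(\log f)$ times the diameter of the chain. The diameter is then shown to be at most $\sqrt2\,\tls$, by passing from (\ref{LSI}) to its modified version, deducing sub-Gaussian concentration, and applying the latter to the graph distance. The outcome is an inequality with $\Lip(\log f)$ on both sides, which remains to be solved. See also the account in \cite[Chapter 3]{Salez}.

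Our observation is that the lower bound can be read off the moments of $f$. When (\ref{LSI}) is applied to $f^s$, the Euler--Lagrange equation expresses both sides in terms of $s\mapsto\EE[f^s]$ alone. This gives a monotonicity formula, and hence a bound on $\EE[1/f]$. No metric, no second functional inequality and no self-referential estimate is involved, and $d$ appears only at the very end. The proof, in Section \ref{sec:main}, quotes no outside result.

The individual tools are classical. Our use of the Euler--Lagrange equation and of Dirac masses is the same as in \cite{SY}. Testing an equation against powers of its solution goes back to Moser \cite{Moser}, and reading an LSI as a differential inequality in the exponent goes back to Gross \cite{Gross} and Herbst (see \cite{Ledoux}). Inequality (\ref{SV}) below is the Stroock--Varopoulos inequality, in the range of exponents used by Mossel, Oleszkiewicz and Sen \cite{MOS}. What appears to be new is their combination in Lemma \ref{lm:holder}.

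The two applications given in \cite{SY} inherit better constants. The first concerns the optimal constant $\tmls$ in the modified inequality (MLSI) $\Ent(f)\le\tmls\,\cE(f,\log f)$, for which it is well known that $4\tmls\le\tls$ \cite{DSC,BT}.

\begin{theorem}[From MLSI to LSI]\label{th:mls}
If $d\ge2$, then $\tls\le9\,\tmls\log d$.
\end{theorem}

A bound of this form was first obtained by Salez, Tikhomirov and Youssef \cite{STY}, and the constant in \cite{SY} is $15$. The second application concerns the Bakry--\'Emery curvature \cite{BE}. With $P_t:=e^{t(T-I)}$, this is the largest $\kappa$ such that $\Gamma P_th\le e^{-2\kappa t}P_t\Gamma h$ for all $h\colon\dX\to\dR$ and $t\ge0$. The constant obtained in \cite{SY} is $33$.

\begin{theorem}[From curvature to LSI]\label{th:BE}
If $d\ge2$ and $\kappa>0$, then $\tls\le8\kappa^{-1}\log d$.
\end{theorem}

\begin{remark}[Sharpness]
Take $\dX=\{0,1\}$ and $T(x,y)=\pi(y)$, with $\pi(0)=1/d<1/2$. Then $\tls=\frac{d}{d-2}\log(d-1)$ by \cite[Appendix]{DSC}. The function $f(0)=d-1$, $f(1)=\frac1{d-1}$ has $\Ent(f)=\frac{d-2}{d}\log(d-1)$ and $\cE(\sqrt f)=(\frac{d-2}{d})^2$, so it is an extremizer. Since $\Lip(\log f)=2\log(d-1)$, the bound $2\log(6d)$ is optimal up to an additive constant.
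\end{remark}

\section{Proofs}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:main}

Fix an extremizer $f$. By homogeneity we may assume that $\EE[f]=1$, and we put $g:=\sqrt f$. We start with the classical first-order condition \cite{Rothaus,SC}.

\begin{lemma}[Euler--Lagrange equation]\label{lm:EL}
For every $h\colon\dX\to\dR$,
\begin{equation}\label{EL}
\tls\,\cE(g,h)\ =\ \EE[hg\log f].
\end{equation}
\end{lemma}

\begin{proof}
The function $\varepsilon\mapsto\tls\,\cE(g+\varepsilon h)-\Ent((g+\varepsilon h)^2)$ is smooth and non-negative near $0$, and it vanishes at $0$. Hence so does its derivative, which equals $2\tls\,\cE(g,h)-2\EE[hg\log f]$.
\end{proof}

The next lemma is the key step. For motivation, consider the Gaussian extremizers $f(x)=e^{ax-a^2/2}$, for which $\log\EE[f^s]$ is a constant multiple of $s(1-s)$. For a Markov chain, the ratio of these two quantities turns out to be monotone for $s\le1/2$.

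\begin{lemma}[Reverse H\"older inequality]\label{lm:holder}
We have $\EE[1/f]\le\EE[\sqrt f]^{-8}$.
\end{lemma}

\begin{proof}
Let $s<1/2$. For $0<a\le b$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{SV}
(b^s-a^s)^2\ =\ s^2\left(\int_a^bu^{s-1}\,{\rm d}u\right)^2\ \le\ \frac{s^2}{2s-1}\,(b-a)\left(b^{2s-1}-a^{2s-1}\right).
\end{equation}
Using in turn (\ref{LSI}), (\ref{SV}) on each edge, and (\ref{EL}) with $h=g^{2s-1}$, we obtain
\[
\Ent(f^s)\ \le\ \tls\,\cE(g^s)\ \le\ \frac{s^2}{2s-1}\,\tls\,\cE(g,g^{2s-1})\ =\ \frac{s^2}{2s-1}\,\EE[f^s\log f].
\]
Set $\Lambda(s):=\log\EE[f^s]$. After division by $\EE[f^s]$, this reads $s\Lambda'(s)-\Lambda(s)\le\frac{s^2}{2s-1}\Lambda'(s)$, that is,
\[
s(1-s)\Lambda'(s)\ \le\ (1-2s)\Lambda(s).
\]
Thus the ratio $\frac{\Lambda(s)}{s(1-s)}$, which extends continuously to $s=0$ because $\Lambda(0)=0$, is non-increasing on $(-\infty,1/2]$. Comparing $s=-1$ with $s=1/2$ gives $\Lambda(-1)\le-8\Lambda(1/2)$, as claimed.
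\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\pi_\star:=\min_x\pi(x)$. Since $f\le1/\pi_\star$, we have $\EE[\sqrt f]\ge\sqrt{\pi_\star}\,\EE[f]=\sqrt{\pi_\star}$. By Lemma \ref{lm:holder}, every $x\in\dX$ therefore satisfies
\[
\frac1{f(x)}\ \le\ \frac{\EE[1/f]}{\pi_\star}\ \le\ \pi_\star^{-5}\ \le\ e^{5\tls}.
\]
The last step is (\ref{LSI}) applied, by continuity, to the indicator of a state of mass $\pi_\star$: its entropy is $\pi_\star\log(1/\pi_\star)$ and its Dirichlet form is at most $\pi_\star$. Now take $h=\mathbf 1_{\{x\}}$ in (\ref{EL}). As $\cE(g,\mathbf 1_{\{x\}})=\pi(x)\bigl(g(x)-Tg(x)\bigr)$ by reversibility, we find
\[
Tg(x)\ =\ \left(1-\frac{\log f(x)}{\tls}\right)g(x)\ \le\ 6g(x).
\]
Whenever $T(x,y)>0$, it follows that $g(y)\le d\,Tg(x)\le6d\,g(x)$, and likewise with $x$ and $y$ exchanged. Hence $\Lip(\log f)\le2\log(6d)$, which is at most $8\log d$ when $d\ge2$.
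\end{proof}

\begin{remark}[The degenerate case]
The only chain with $d<2$ is the deterministic flip on two states, for which $d=1$. The bound $8\log d$ holds there too. Indeed, if $c$ is the product of the two values of $g$, then Lemma \ref{lm:holder} reads $\frac{1+c}2\le\sqrt c$. This forces $c=1$, so $f$ is constant.
\end{remark}

\subsection{Proof of Theorem \ref{th:mls}}

This deduction and the next one follow \cite{SY}, and are included only to justify the new constants. We use the classical alternative \cite[Theorem 2.2.3]{SC}: either a non-constant extremizer exists, or $\tls=2\trel$, where $\trel$ is the inverse spectral gap of $I-T$. In the second case, both theorems follow from the standard bounds $\trel\le2\tmls$ (linearize the MLSI) and $\trel\le1/\kappa$ (apply the definition of $\kappa$ to an eigenfunction). From now on, $f=g^2$ is thus a non-constant extremizer, and $L:=\log(6d)$. Since $d\ge2$, we have $\log12\le L\le3.6\log d$.

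For distinct $a,b>0$ and $r:=\frac12|\log(b/a)|$, we have the identity
\begin{equation}\label{coth}
(a+b)\,r\ =\ |b-a|\,r\coth r,
\end{equation}
and $r\mapsto r\coth r$ is increasing. Apply this to the values of $g$ on an edge, for which $r\le L/2$ by Theorem \ref{th:main}. Multiplying by $4|b-a|$ and summing over edges gives $\cE(f,\log f)\le2L\coth(L/2)\,\cE(g)$. Therefore
\[
\tls\ =\ \frac{\Ent(f)}{\cE(g)}\ \le\ 2L\coth(L/2)\,\tmls\ \le\ \frac{26}{11}\,L\,\tmls\ \le\ 9\,\tmls\log d.\tag*{$\square$}
\]

\subsection{Proof of Theorem \ref{th:BE}}

Write $f_t:=P_tf$ and $J(t):=\cE(f_t,\log f_t)$. The pointwise form of Theorem \ref{th:main} propagates along the semi-group at no cost, which replaces \cite[Lemma 3]{SY}. Indeed, we have $Tf\le6d\,g\,Tg\le36d\,f$, and $P_t$ preserves order and commutes with $T$. Hence $Tf_t\le36d\,f_t$, so that $\Lip(\log f_t)\le2L$. Applying (\ref{coth}) to the values of $f_t$ on each edge, multiplying by $2r$ and summing gives the following form of the approximate chain rule of \cite{PS}:
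\[
\EE[f_t\,\Gamma\log f_t]\ \le\ L\coth(L)\,J(t).
\]
Next, let $h:=P_t\log f_t$. Reversibility gives $J(t)=\cE(g^2,h)=2\EE[g\,\Gamma(g,h)]$. By the Cauchy--Schwarz inequality, the definition of $\kappa$ and the self-adjointness of $P_t$,
\[
J(t)^2\ \le\ 4\cE(g)\,\EE[f\,\Gamma h]\ \le\ 4e^{-2\kappa t}\cE(g)\,\EE[f_t\,\Gamma\log f_t].
\]
The last two displays yield $J(t)\le4L\coth(L)\,e^{-2\kappa t}\cE(g)$. Since $\Ent(f)=\int_0^\infty J(t)\,{\rm d}t$, we conclude that
\[
\tls\ =\ \frac{\Ent(f)}{\cE(g)}\ \le\ \frac{2L\coth L}{\kappa}\ \le\ \frac{290}{143}\,\frac{L}{\kappa}\ \le\ \frac{8\log d}{\kappa}.\tag*{$\square$}
\]

\end{document}
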